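\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rnk}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Approximate Kernels for\\ Matroid-Constrained Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

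\begin{document}

\maketitle

\begin{abstract}
We ask how many elements a polynomial-time procedure must keep in order to preserve a $1-\eps$ approximate solution of maximum coverage under a matroid constraint of rank $k$. For coverage functions of frequency $\mu$, Sellier (2023) gave a kernel of $\rho k$ elements with ratio $1-(\mu-1)/\rho$. We show that the exact ratio of that kernel is $\rho/(\rho+\mu-1)$, and that a new randomized kernel reaches the same ratio in expectation with only $(\rho+1)k/2$ elements. This is asymptotically optimal: unless $\mathrm{NP}=\mathrm{RP}$, the least number of elements that a polynomial-time procedure can keep is $(1/2+o(1))(\mu-1)k/\eps$ as $\eps\to0$, for every $\mu\geq 2$.

We then drop the frequency assumption. For set systems of VC-dimension $d$ and any matroid, we give a deterministic kernel of $(2k/\eps)^{O(d/\eps)}$ elements. To our knowledge, no polynomial-size approximate kernel was known in this generality, even for a cardinality constraint. The exponent $d/\eps$ is optimal up to a constant factor unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
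\end{abstract}

\section{Introduction}

\paragraph*{Overview} Suppose that we want to pick sets covering as much weight as possible, and that the sets we pick must be independent in a matroid of rank $k$. When every point lies in at most $\mu$ sets, almost all of the input can be discarded: Sellier~\cite{Sel23} proved that $\rho k$ greedily chosen sets contain a solution of ratio $1-(\mu-1)/\rho$. This result raises three questions. What is the true ratio of that kernel? Can another polynomial-time procedure keep fewer sets? And what remains true when the frequency is unbounded?

We determine the ratio exactly (Theorem~\ref{thm:union}). We show that the number of sets can be halved, and asymptotically no more than halved (Theorems~\ref{thm:half} and~\ref{thm:lower-freq}). Finally, we show that bounded VC-dimension is enough for a kernel of polynomial size, and we find the order of its exponent (Theorems~\ref{thm:vc} and~\ref{thm:lower-vc}).

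\paragraph*{Staircases} Throughout, $\M=(V,\I)$ is a matroid of rank $k\geq 1$, given by an independence oracle, and $f:2^V\to\mathbb{R}_+$ is monotone and submodular with $f(\emptyset)=0$. We write $f(v\mid X)=f(X\cup\{v\})-f(X)$, $\deg(v)=f(\{v\})$ and $\deg(X)=\sum_{v\in X}\deg(v)$. Following Skowron~\cite{Sko17}, we call $f$ \emph{$\mu$-superseparable}, for $\mu\geq1$, if
\begin{equation}\label{eq:supersep}
\sum_{v\in V}\big(\deg(v)-f(v\mid X)\big)\leq\mu f(X)\qquad\text{for all }X\subseteq V.
\end{equation}
Our upper bounds for bounded frequency come from the following structure.

\begin{definition}
A \emph{$\rho$-staircase} for $O\in\I$ is a sequence $S_1,\dots,S_\rho$ of independent sets of size $|O|$ such that:
\begin{enumerate}[(i)]
\item $S_1\cap O\subseteq S_2\cap O\subseteq\dots\subseteq S_\rho\cap O$;
\item the sets $S_i\setminus O$ are pairwise disjoint;
\item $\deg(S_i)\geq\deg(O)$ for all $i$.
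\end{enumerate}
\end{definition}

A staircase can be merged into one independent set that is almost as good as $O$. Moreover, the merged set lies in a random sample whose coins are drawn without looking at $O$.

\begin{restatable}{proposition}{propstair}\label{prop:stair}
Let $f$ be $\mu$-superseparable and let $S_1,\dots,S_\rho$ be a $\rho$-staircase for $O$. For $v\in V$ and $1\leq i\leq\rho$, let $\xi_{v,i}\in\{0,1\}$ be independent random variables with $\mathbb{P}[\xi_{v,i}=1]=1/i$. There is an independent set $S$, determined by these variables, such that:
\begin{enumerate}[(i)]
\item for every $v\in S$ there is an $i$ with $v\in S_i$ and $\xi_{v,i}=1$;
\item $\E[f(S)]\geq\frac{\rho}{\rho+\mu-1}f(O)$.
\end{enumerate}
\end{restatable}

The merging procedure is the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ10}, whose rounding results are also used in~\cite{Sel23}. What we add is the bound in (ii) and the coupling in (i).

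\paragraph*{Matroid-Constrained Maximum Coverage} In this problem each element $v\in V$ comes with a set $U_v$ of \emph{points}, the points have non-negative weights $w$, and $f(S)=w(U(S))$, where $U(S)=\bigcup_{v\in S}U_v$. The goal is to maximize $f$ over $\I$. The \emph{frequency} of $f$ is at most $\mu$ if no point lies in more than $\mu$ of the sets $U_v$. Such a function is $\mu$-superseparable, since the term of $v$ in~\eqref{eq:supersep} equals $w(U_v\cap U(X))$.

For $K\subseteq V$ let $\opt(K)=\max\{f(S):S\subseteq K,\ S\in\I\}$, and let $\OPT=\opt(V)$. By a \emph{kernel} we mean a subset $K\subseteq V$ computed in polynomial time. Its \emph{size} is $|K|$ and its \emph{ratio} is $\opt(K)/\OPT$.

For a cardinality constraint, the $O(\mu k/\eps)$ elements of largest degree form a kernel of ratio $1-\eps$. This is due to Skowron and Faliszewski~\cite{SF17} and, for $\mu=2$, independently to Manurangsi~\cite{Man19}. Skowron~\cite{Sko17} extended it to superseparable functions. Huang and Sellier~\cite{HS23} treated partition, laminar and transversal matroids for $\mu=2$. They introduced the use of $\rho\M$, the matroid whose independent sets are the unions of $\rho$ independent sets of $\M$. Sellier~\cite{Sel23} then proved that, for every matroid, a maximum weight independent set of $\rho\M$ has ratio at least $1-(\mu-1)/\rho$. Later work gave approximation schemes under further side constraints~\cite{IJL+24}, but as far as we know this bound has not been improved. Our first result replaces it by the exact value.

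\begin{restatable}{theorem}{thmunion}\label{thm:union}
Let $f$ be $\mu$-superseparable and let $V'$ be a maximum weight independent set of $\rho\M$ for the weights $\deg(v)$. Then
\[\opt(V')\geq\frac{\rho}{\rho+\mu-1}\cdot\OPT.\]
For all integers $\rho\geq1$ and $\mu\geq2$, no deterministic rule that sees only the matroid and the degrees, and keeps at most $\rho k$ elements, guarantees a larger constant. This holds even for uniform matroids and coverage functions of frequency $\mu$.
\end{restatable}

Randomization breaks this barrier. We peel off $\rho$ maximum weight bases, one after the other, and keep each element of the $j$th base with probability $1-(j-1)/\rho$.

\begin{restatable}{theorem}{thmhalf}\label{thm:half}
Let $f$ be $\mu$-superseparable. For every integer $\rho\geq1$, Algorithm~\ref{algo:half} returns a set $K$ with
\[\E[|K|]\leq\frac{\rho+1}{2}\cdot k\qquad\text{and}\qquad\E[\opt(K)]\geq\frac{\rho}{\rho+\mu-1}\cdot\OPT.\]
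\end{restatable}

For instance, when $\mu=2$, an expected size of $\rho k$ now gives ratio $1-1/(2\rho)$, against $1-1/\rho$ in~\cite{Man19,HS23,Sel23}. The guarantee can also be obtained with high probability and a worst-case bound on the size (see Appendix~\ref{sec:whp}).

\begin{restatable}{corollary}{corwhp}\label{cor:whp}
Fix $\mu\geq2$ and $\eps,\delta\in(0,1)$. For $\mu$-superseparable functions there is a randomized kernel that always has size at most $\big(\frac{\mu-1}{2\eps}+2\big)k$ and has ratio at least $1-\eps$ with probability at least $1-\delta$.
\end{restatable}

Algorithm~\ref{algo:half} looks only at the degrees. Yet no polynomial-time procedure, however it uses $f$, achieves a smaller leading constant.

\begin{restatable}{theorem}{thmlowerfreq}\label{thm:lower-freq}
Assume $\mathrm{NP}\neq\mathrm{RP}$. For every $\eta>0$ there is $\eps_0>0$ such that the following holds for all integers $\mu\geq2$ and all $\eps\in(0,\eps_0]$. No randomized polynomial-time algorithm returns, for every partition matroid and every coverage function of frequency at most $\mu$, a set $K\subseteq V$ with
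\[\E[|K|]\leq\Big(\frac12-\eta\Big)\frac{(\mu-1)k}{\eps}\qquad\text{and}\qquad\E[\opt(K)]\geq(1-\eps)\OPT.\]
\end{restatable}

We do not settle the best constant for \emph{deterministic} kernels, which lies between $1/2$ and $1$ by Theorems~\ref{thm:union} and~\ref{thm:lower-freq}. Nor do we settle the best constant for uniform matroids alone.

\paragraph*{Beyond Bounded Frequency} A set $Z$ of points is \emph{shattered} if every subset of $Z$ has the form $Z\cap U_v$. The \emph{VC-dimension} is the largest size of a shattered set. Frequency $\mu$ implies VC-dimension at most $1+\log_2\mu$, and the converse fails already for intervals. Bounded VC-dimension is also the natural limit. A class of unbounded VC-dimension that is closed under deleting sets and points contains every set system, and then Gap-ETH excludes any ratio above $1-1/e$ in FPT time~\cite{Man20}.

Under a cardinality constraint, Badanidiyuru, Kleinberg and Lee~\cite{BKL12} gave an FPT approximation scheme for VC-dimension $d$. Its running time was recently reduced to $2^{\widetilde O(dk/\eps)}$ times a polynomial by Bhore, Chan and Manurangsi~\cite{BCM26} and by Kundu, Saha, Saurabh and Upasana~\cite{KSSU26}. Schemes for matroid constraints are known on two smaller classes: biclique-free systems~\cite{IJL+24} and systems of bounded semi-ladder index~\cite{KSSU26}. The closest kernel we know of is Manurangsi's~\cite{Man25}. It has size $(dk/\eps)^{O(d)}$ and applies to $K_{d,d}$-free systems under a cardinality constraint.

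\begin{restatable}{theorem}{thmvc}\label{thm:vc}
Let $f$ be a coverage function of VC-dimension at most $d$, where $d\geq1$, and let $\eps\in(0,1)$. For any matroid, Algorithm~\ref{algo:vc} runs in time polynomial in the input size and $1/\eps$, and returns a set $K$ with $|K|\leq(2k/\eps)^{O(d/\eps)}$ and $\opt(K)\geq(1-\eps)\OPT$.
\end{restatable}

Enumerating the subsets of $K$ of size at most $k$ extends the running time of~\cite{BCM26,KSSU26} to all matroids.

\begin{corollary}
For VC-dimension $d$, matroid-constrained maximum coverage has a deterministic $1-\eps$ approximation running in time $(2k/\eps)^{O(dk/\eps)}$ times a polynomial in the input size.
\end{corollary}

In contrast with the biclique-free case, the exponent has to depend on $\eps$.

\begin{restatable}{theorem}{thmlowervc}\label{thm:lower-vc}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. There are constants $c,\eps_0>0$ such that, for all $d\geq4$ and $\eps\in(0,\eps_0]$, unweighted instances of VC-dimension at most $d$ on uniform matroids have no deterministic kernel of ratio $1-\eps$ and size $O(k^{cd/\eps})$. They also have no $(1-\eps)$-approximate kernel of $O(k^{cd/\eps})$ bits in the general sense of~\cite{LPRS17}.
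\end{restatable}

In that general sense, the reduction may output any instance. It comes with a polynomial-time algorithm that lifts a $\beta$ approximate solution of the new instance to a $(1-\eps)\beta$ approximate solution of the original one.

\section{Staircases}\label{sec:stair}

We use standard facts about matroids, for which we refer to~\cite{Sch03}. We write $S-u+v$ for $(S\setminus\{u\})\cup\{v\}$, and $[n]$ for $\{1,\dots,n\}$.

\begin{definition}
Given weights $c:V\to\mathbb{R}_+$, a set $B$ \emph{dominates} an element $o$ if $o$ is in the span of $\{v\in B:c(v)\geq c(o)\}$. Unless stated otherwise, the weights are the degrees.
\end{definition}

By the greedy algorithm, a maximum weight base of a restriction $\M|Y$ dominates every element of $Y$.

\begin{proposition}\label{prop:exchange}
If $o\in S\in\I$ and $B$ dominates $o$, then there is $v\in B\setminus(S-o)$ such that $c(v)\geq c(o)$ and $S-o+v\in\I$.
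\end{proposition}

\begin{proof}
As $o\notin\spn(S-o)$, the set $\{v\in B:c(v)\geq c(o)\}$, which spans $o$, is not contained in $\spn(S-o)$. Take $v$ in this set and outside $\spn(S-o)$.
\end{proof}

Applying this to each element of $O\setminus K$ in turn gives one step of a staircase.

\begin{proposition}\label{prop:step}
Let $O\in\I$ and $B\subseteq K\subseteq V$. If $B$ dominates every element of $O\setminus K$, then there is $S\in\I$ with $|S|=|O|$, $S\cap O=O\cap K$, $S\setminus O\subseteq B$ and $\deg(S)\geq\deg(O)$.
\end{proposition}

For $y\in[0,1]^V$, let $F(y)=\E[f(X)]$, where $X$ contains each $v$ independently with probability $y_v$. We first bound $F$ at the average of a staircase.

\begin{lemma}\label{lem:multilinear}
Let $f$ be $\mu$-superseparable, let $S_1,\dots,S_\rho$ be a $\rho$-staircase for $O$, and let $y=\frac1\rho\sum_i\mathbf{1}_{S_i}$. Then $F(y)\geq\frac{\rho}{\rho+\mu-1}f(O)$.
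\end{lemma}

\begin{proof}
Order $V$ so that the elements of $O$ come first, by non-increasing value of $y$. For $A\subseteq V$, let $A_{<v}$ be the set of elements of $A$ that precede $v$. With $X$ drawn as above, $X_{<v}$ is independent of the event $v\in X$, so
\begin{equation}\label{eq:F}
F(y)=\sum_{v\in V}y_v\,\E[f(v\mid X_{<v})].
\end{equation}
By subadditivity and property (iii),
\[f(O)\leq f(S_i\cap O)+\deg(O\setminus S_i)\leq f(S_i\cap O)+\deg(S_i\setminus O).\]
By property (i), $S_i\cap O$ is a prefix of the order, so $f(S_i\cap O)=\sum_{v\in S_i\cap O}f(v\mid O_{<v})$. Averaging over $i$ gives
\[f(O)\leq\sum_{v\in O}y_v\,f(v\mid O_{<v})+\sum_{v\notin O}y_v\deg(v).\]
For $v\in O$ we have $X_{<v}\subseteq O_{<v}$, hence $f(v\mid O_{<v})\leq f(v\mid X_{<v})$. For $v\notin O$ we have $y_v\leq1/\rho$ by property (ii). Comparing with~\eqref{eq:F}, and using that every term below is non-negative, we obtain
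\begin{equation}\label{eq:gap}
f(O)\leq F(y)+\frac1\rho\,\E\Big[\sum_{v\in V}\big(\deg(v)-f(v\mid X_{<v})\big)\Big].
\end{equation}
The values $f(v\mid X_{<v})$ for $v\in X$ add up to $f(X)$. For $v\notin X$, submodularity gives $f(v\mid X_{<v})\geq f(v\mid X)$. Hence
\[\sum_{v\in V}f(v\mid X_{<v})\geq f(X)+\sum_{v\in V}f(v\mid X).\]
By~\eqref{eq:supersep}, the sum in~\eqref{eq:gap} is therefore at most $(\mu-1)f(X)$, and $f(O)\leq\big(1+\frac{\mu-1}{\rho}\big)F(y)$.
\end{proof}

\propstair*

\begin{proof}
The $S_i$ are bases of the truncation of $\M$ to rank $|O|$, in which we run swap rounding~\cite{CVZ10}. Start with $A=S_1$. At stage $i=2,\dots,\rho$, set $B=S_i$ and repeat the following step while $A\neq B$. By the symmetric exchange property, there are $u\in A\setminus B$ and $v\in B\setminus A$ such that $A-u+v$ and $B-v+u$ are both bases; choose such a pair by a fixed rule. If $\xi_{v,i}=1$, replace $A$ by $A-u+v$. Otherwise replace $B$ by $B-v+u$. Let $S$ be the final value of $A$.

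In both cases, $B\setminus A$ loses $v$ and gains nothing. So the element $v$ of a step at stage $i$ belongs to $S_i$, and each variable $\xi_{v,i}$ is read at most once. An element enters $A$ at stage $i$ only if its variable for that stage equals $1$, and $\xi_{v,1}=1$ always. This proves (i).

During stage $i$, consider the point
\[x=\frac1\rho\Big((i-1)\mathbf{1}_A+\mathbf{1}_B+\sum_{j>i}\mathbf{1}_{S_j}\Big).\]
It starts at $y=\frac1\rho\sum_j\mathbf{1}_{S_j}$, is unchanged between stages, and ends at $\mathbf{1}_S$. Given the past, a step adds $\frac{i-1}{\rho}(\mathbf{1}_v-\mathbf{1}_u)$ to $x$ with probability $1/i$, and adds $-\frac1\rho(\mathbf{1}_v-\mathbf{1}_u)$ otherwise. This change has mean zero. The function $F$ is multilinear and $\partial_u\partial_vF\leq0$ by submodularity, so $F$ is convex in the direction $\mathbf{1}_v-\mathbf{1}_u$. Thus $\E[f(S)]\geq F(y)$, and (ii) follows from Lemma~\ref{lem:multilinear}.
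\end{proof}

\section{Kernels for Bounded Frequency}\label{sec:freq}

It remains to find staircases. In this section $O$ is an optimal solution with no element of degree zero; such elements can be removed without changing $f(O)$. We begin with the kernel of~\cite{Sel23}.

\thmunion*

\begin{proof}
Partition $V'$ into independent sets $B_1,\dots,B_\rho$, and let $o\in O\setminus V'$. Since $V'$ has maximum weight and $\deg(o)>0$, the set $V'+o$ contains a circuit $C\ni o$ of $\rho\M$, and all elements of $C$ have degree at least $\deg(o)$.

By Edmonds' partition theorem~\cite{Edm65}, a set is dependent in $\rho\M$ exactly when it has a subset $A$ with $|A|>\rho\cdot\rnk_\M(A)$. As $C$ is minimally dependent, $|C-o|\geq\rho\cdot\rnk_\M(C)$. The $\rho$ independent sets $B_i\cap C$ partition $C-o$, so each has exactly $\rnk_\M(C)$ elements and spans $o$ in $\M$. Hence every $B_i$ dominates every element of $O\setminus V'$.

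Proposition~\ref{prop:step}, with $K=V'$ and $B=B_i$, now gives sets $S_i\subseteq V'$ that form a $\rho$-staircase for $O$. The set $S$ of Proposition~\ref{prop:stair} always lies in $V'$, which proves the bound.

For tightness, let $k$ be a multiple of $\mu-1$ and let $W=\rho k/(\mu-1)$. Take the uniform matroid of rank $k$ on one element $z$ of degree $W$ and $(\rho+1)k$ elements of degree $1$. Let $K$ be the set kept by the rule. We realize these degrees with points of weight $1$. The element $z$ covers $W$ points. Each element of $K-z$ covers one of these points, with at most $\mu-1$ such elements per point. Every other element covers a private point. Then $\opt(K)\leq W$ and $\OPT\geq W+k-1$, and $W/(W+k-1)$ tends to $\rho/(\rho+\mu-1)$ as $k$ grows.
\end{proof}

In this proof all the sets $S_i\cap O$ are equal. The smaller kernel, described in Algorithm~\ref{algo:half}, uses the freedom to let them grow.

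\begin{algorithm}[ht]
\caption{Randomized kernel for bounded frequency}\label{algo:half}
\begin{algorithmic}[1]
\State $K\gets\emptyset$
\For{$j=1,\dots,\rho$}
\State $B_j\gets$ a maximum weight base of $\M|(V\setminus(B_1\cup\dots\cup B_{j-1}))$ for the weights $\deg(v)$
\State add each element of $B_j$ to $K$, independently, with probability $1-(j-1)/\rho$
\EndFor
\State\Return $K$
\end{algorithmic}
\end{algorithm}

\thmhalf*

\begin{proof}
We have $\E[|K|]\leq k\sum_{j=1}^\rho(1-(j-1)/\rho)=(\rho+1)k/2$.

Let $K_i=B_1\cup\dots\cup B_i$. The base $B_i$ dominates every element outside $K_i$. By Proposition~\ref{prop:step} there is an independent set $S_i\subseteq K_i$ of size $|O|$ with $S_i\cap O=O\cap K_i$, $S_i\setminus O\subseteq B_i$ and $\deg(S_i)\geq\deg(O)$. These sets form a $\rho$-staircase for $O$.

Draw the variables $\xi_{v,i}$ of Proposition~\ref{prop:stair}. Put an element $v\in B_j$ in a set $K^*$ if $\xi_{v,i}=1$ for some $i\in\{j,\dots,\rho\}$. These events are independent for different elements, and each has probability
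\[1-\prod_{i=j}^\rho\Big(1-\frac1i\Big)=1-\frac{j-1}{\rho}.\]
So $K^*$ has the same distribution as $K$. An element of $B_j$ can belong to $S_i$ only if $i\geq j$. Hence the set $S$ of Proposition~\ref{prop:stair} always lies in $K^*$, and $\E[\opt(K)]=\E[\opt(K^*)]\geq\E[f(S)]$.
\end{proof}

\section{Kernels for Bounded VC-Dimension}\label{sec:vc}

Without a frequency bound, all the elements of large degree may cover the same points. We therefore compute each base with respect to the points left uncovered by the earlier bases. To account for the points that are already covered, we group the elements by how they cover those points, and we recurse inside each group. Classifying sets by their traces on a greedily covered region is an idea from the branching algorithms of~\cite{BKL12,BCM26}. Here each element is followed through a single tree of groups, and no solution is guessed.

Let $G=\{g_1,\dots,g_k\}$ be the base built by repeatedly adding a feasible element of largest marginal value. We recall the classical analysis of~\cite{FNW78}. An optimal solution $O$ can be indexed so that $o_i\notin\spn(\{g_1,\dots,g_{i-1}\})$ for all $i$, because this span contains at most $i-1$ elements of $O$. Then $f(o_i\mid G)\leq f(g_i\mid\{g_1,\dots,g_{i-1}\})$, and so
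\begin{equation}\label{eq:greedy}
\sum_{o\in O}f(o\mid G)\leq f(G)\leq\OPT\leq2f(G).
\end{equation}
We may assume $f(G)>0$. Set
\[L=\lceil3/\eps\rceil,\qquad\lambda=kL,\qquad\delta=f(G)/\lambda.\]
For a set $H$ of points, let $\mathrm{dist}_H(u,v)=w((U_u\triangle U_v)\cap H)$. The construction is given in Algorithm~\ref{algo:vc}.

\begin{algorithm}[ht]
\caption{Kernel for bounded VC-dimension}\label{algo:vc}
\begin{algorithmic}[1]
\Procedure{Explore}{$Y,H,l$}
\State choose a maximal set of \emph{centers} in $Y$ at pairwise $\mathrm{dist}_H$ greater than $\delta/2$
\State partition $Y$ into \emph{clusters} by assigning each element to a nearest center
\For{each cluster $Q$}
\State $H_0\gets H$
\For{$i=1,\dots,\lambda$}
\State $B_i\gets$ a maximum weight base of $\M|Q$ for the weights $c_i(v)=w(U_v\setminus H_{i-1})$
\State $H_i\gets H_{i-1}\cup U(B_i)$, \ $K\gets K\cup B_i$
\EndFor
\If{$l<L$} \Call{Explore}{$Q,H_\lambda,l+1$}
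\EndIf
\EndFor
\EndProcedure
\State $K\gets\emptyset$; \Call{Explore}{$V,U(G),1$}
\State\Return $K$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:replace}
Let $o\in S\in\I$. There is $v\in K\setminus(S-o)$ such that $S-o+v\in\I$ and
\[f(S-o+v)\geq f(S)-\frac{f(o\mid G)}{L}-\frac{2\,\OPT}{kL}.\]
\end{lemma}

\begin{proof}
The element $o$ lies in exactly one cluster at each depth $l\in[L]$. Each of these clusters has a set $H_\lambda\setminus H_0$ of new points. These $L$ sets are pairwise disjoint and avoid $U(G)$. So we can fix a cluster $Q\ni o$ whose sets $H_i$ satisfy
\begin{equation}\label{eq:depth}
w(U_o\cap(H_\lambda\setminus H_0))\leq f(o\mid G)/L.
\end{equation}
Let $X=U(S-o)$, so that $w(X)\leq\OPT$. The sets $H_i\setminus H_{i-1}$ are disjoint, so we can fix $i$ with $w(X\cap(H_i\setminus H_{i-1}))\leq\OPT/\lambda$. The base $B_i$ dominates $o$ for the weights $c_i$. By Proposition~\ref{prop:exchange} there is $v\in B_i\setminus(S-o)$ with $S-o+v\in\I$ and $c_i(v)\geq c_i(o)\geq w(U_o\setminus H_\lambda)$.

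We count the points of $U_v\setminus X$ in two disjoint regions. Inside $H_0$, we use that $o$ and $v$ lie in the same cluster, so $\mathrm{dist}_{H_0}(o,v)\leq\delta$ and
\[w((U_v\cap H_0)\setminus X)\geq w((U_o\cap H_0)\setminus X)-\delta.\]
Outside $H_{i-1}$, we use that $U_v\subseteq H_i$, so
\[w((U_v\setminus H_{i-1})\setminus X)\geq c_i(v)-\OPT/\lambda\geq w(U_o\setminus H_\lambda)-\OPT/\lambda.\]
Adding the two bounds and using~\eqref{eq:depth}, we get
\[w(U_v\setminus X)\geq w(U_o\setminus X)-f(o\mid G)/L-\delta-\OPT/\lambda.\]
The lemma follows since $\delta\leq\OPT/\lambda$.
\end{proof}

The VC-dimension is needed only to count the clusters, through the following packing bound.

\begin{theorem}[Haussler~\cite{Hau95}]\label{thm:haussler}
Consider a set system of VC-dimension at most $d$, a probability measure on its points, and $\theta\in(0,1]$. A subfamily whose pairwise symmetric differences all have measure greater than $\theta$ has at most $e(d+1)(2e/\theta)^d$ members.
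\end{theorem}

\thmvc*

\begin{proof}
Start from $S=O$ and apply Lemma~\ref{lem:replace} once to each element of $O$. We end with an independent subset of $K$. By~\eqref{eq:greedy}, the total loss is at most $\OPT/L+2\,\OPT/L\leq\eps\,\OPT$.

In any call, $H$ is covered by at most $1+(L-1)\lambda\leq kL^2$ independent sets, so $w(H)\leq2kL^2f(G)$. Apply Theorem~\ref{thm:haussler} to the measure proportional to $w$ on $H$, with $\theta=1/(4k^2L^3)$. (If $w(H)=0$, there is a single cluster.) It shows that each call creates $(kL)^{O(d)}$ clusters. There are thus $(kL)^{O(dL)}$ clusters in total, and each adds at most $\lambda k$ elements to $K$.

Finally, the clusters of a given depth partition $V$. So there are at most $L|V|$ clusters, and the running time is polynomial whatever the value of $d$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds start from the following form of the PCP theorem.

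\begin{lemma}\label{lem:pcp}
There are a constant $\gamma\in(0,1)$ and a polynomial $p$ with the following property. Given a Boolean formula $\phi$ and an integer $n\geq p(|\phi|)$, one can build in time polynomial in $n$ a family $\G(\phi,n)$ of $3n$ sets, grouped in $n$ triples, such that:
\begin{enumerate}[(i)]
\item every set has $6$ points, every point is in at most two sets, and two sets share at most one point;
\item if $\phi$ is satisfiable, one can pick a set in each triple so that the picked sets are disjoint;
\item otherwise, any $n'$ of the sets cover at most $5n'+(1-\gamma)n$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
By Feige~\cite{Fei98}, $\phi$ can be mapped in polynomial time to a formula with three distinct variables per clause and five occurrences per variable, which is satisfiable if $\phi$ is, and in which every assignment violates a fixed positive fraction of the clauses otherwise. We reach exactly $n$ clauses by taking disjoint copies and adding clauses on fresh variables. This at most halves the fraction; call the resulting constant $\gamma$.

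Form the usual conflict graph: its vertices are the occurrences of literals, and two of them are adjacent if they are in the same clause or contradict each other. The maximum degree is at most $6$. The set of a vertex consists of its incident edges, padded to size $6$ with private points, and the triples are the clauses. Properties (i) and (ii) are immediate. If $\phi$ is unsatisfiable, at most $(1-\gamma)n$ sets are pairwise disjoint. Among $n'$ given sets take a maximal disjoint subfamily; every other set adds at most $5$ points, which gives (iii).
\end{proof}

\subsection{Bounded Frequency}

We build an instance in which a satisfiable formula decides which elements are useful, so that a small kernel must reveal something about satisfiability. The first ingredient is a gadget that forces a choice.

\begin{lemma}\label{lem:selector}
Let $\psi_1,\dots,\psi_C$ be formulas, with $C\geq2$, and let $n\geq\max_cp(|\psi_c|)$. One can build in polynomial time a coverage function of frequency $2$, called a \emph{selector}, on a partition matroid with two parts: $\{z_1,\dots,z_C\}$ of capacity $1$, and a second part of capacity $n$. With $W=(4C+2)n$, it satisfies:
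\begin{enumerate}[(i)]
\item every independent set has value at most $W$;
\item if $\psi_c$ is satisfiable, some independent set containing $z_c$ has value $W$;
\item an independent set containing no $z_c$ with $\psi_c$ satisfiable has value at most $W-\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second part consists of the families $\G_c=\G(\psi_c,n)$, on disjoint universes. For every $c$ and every element $x$ of the second part outside $\G_c$, add a point covered by $z_c$ and $x$. All points have weight $1$. Then $\deg(z_c)=3n(C-1)$ and the other degrees are $C+5$. This gives (i), and (ii) follows from Lemma~\ref{lem:pcp}(ii).

An independent set containing no $z_c$ has value at most $W-3n(C-1)$. Suppose now that it contains $z_c$, with $\psi_c$ unsatisfiable, and $n'$ elements of $\G_c$. These $n'$ elements add at most $(C+4)n'+(1-\gamma)n$ to the value of $z_c$, and each remaining element adds at most $C+4$. The total is at most $W-\gamma n$.
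\end{proof}

\thmlowerfreq*

\begin{proof}
Suppose that such an algorithm exists. Fix an integer $m\geq10$ with $m>5/\eta$, and let $C=2\sum_{b=1}^mm^b$. Let $t$ be the largest even integer with $mt\leq\frac{m-2}{m+2}\cdot\frac{\mu-1}{\eps}$, and let $\zeta=(\mu-1)/(mt)$. If $\eps_0$ is small enough in terms of $m$ alone, then
\begin{equation}\label{eq:params}
mt\geq\Big(1-\frac5m\Big)\frac{\mu-1}{\eps},\qquad t\geq2(\mu-1),\qquad5m^m\zeta\leq\frac1m,\qquad2m\zeta\leq\frac{\gamma}{m(4C+2)}.
\end{equation}
Indeed, the first inequality holds once $\eps\leq1/(2m^2)$. It gives $\zeta\leq2\eps$, from which the others follow.

\medskip\noindent\emph{The instance.} There are $r$ rows, where $r$ is a multiple of $m^m$ fixed below, and $mt$ columns. Column $j$ is in \emph{block} $b(j)=\lceil j/t\rceil$. The pairs $(s,j)\in[r]\times[mt]$ are elements of the matroid, called \emph{leaves}, and each row is a part of capacity $1$. For each $b\in[m]$, let $\mathcal{P}_b$ be a partition of the rows into $m^b$ groups of equal size.

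A \emph{scenario} is a pair $\sigma=(R,j)$ with $R\in\mathcal{P}_{b(j)}$. The sets $L_\sigma=R\times\{j\}$ partition the leaves. The number $N$ of scenarios is a constant, and we are given one formula $\phi_\sigma$ for each of them. Set $\ell_0=0$ and
\[\ell_b=\frac{(\mu-1)m^b}{rbt}\qquad(b\in[m]).\]
Then $\ell_{b-1}\leq(2/m)\ell_b$, and $|R|\,\ell_b=m\zeta/b$ for $R\in\mathcal{P}_b$.

Let $\mathcal{H}$ be the family of all sets of columns that contain exactly half of each block, and let $h=|\mathcal{H}|$. For each $H\in\mathcal{H}$ we create a part of capacity $1$ with $C$ elements, called \emph{hubs}. They are the tuples $(H,b,R,A)$ with $b\in[m]$, $R\in\mathcal{P}_b$ and $A\in\{H,[mt]\setminus H\}$.

For such a hub, each row $s\in R$ and each $(\mu-1)$-subset $J$ of $A\cap[bt]$, we create a point covered by the hub and by the leaves in $\{s\}\times J$. The points of a hub have equal weights, which add up to $1/h$. The hub thus shares weight exactly $2\ell_b/h$ with each leaf in $R\times(A\cap[bt])$.

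A leaf shares total weight at most $2\sum_b\ell_b\leq4\ell_m$ with all the hubs. Let $D=5\ell_m$. We give the leaf $(s,j)$ a private point that brings its degree to $D-\ell_{b(j)-1}$.

The scenario $(R,j)$ \emph{prescribes}, for each $H$, the hub $(H,b(j),R,A)$ with $j\notin A$. We attach to each part of hubs a selector whose elements $z_c$ are these hubs. The formula of a hub is the disjunction of the $\phi_\sigma$ over the scenarios that prescribe it. All selectors use the same $n$, and each is scaled to have maximum value $1/(mh)$.

Finally, let $r=m^mh(n+1)$. The rank is $k=r+h(n+1)$, so $r\geq(1-1/m)k$. The instance has frequency at most $\mu$ and is built in polynomial time. Let $K$ be the output of the algorithm, and let $\beta_\sigma=\E[|L_\sigma\setminus K|]/|L_\sigma|$.

\begin{claim}\label{claim:unique}
If $\phi_\sigma$ is the only satisfiable formula, where $\sigma=(R,j)$, then $\beta_\sigma\leq b(j)/m$.
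\end{claim}

\begin{proof}
Write $b=b(j)$, let $Z$ be the set of hubs prescribed by $\sigma$, and let $g(v)=f(v\mid Z)$ for each leaf $v$. Leaves of different rows share no point. So the value of an independent set $S$ is the sum of three terms: its value in the selectors, $1/h$ for each of its hubs, and the marginal values of its leaves with respect to its hubs.

Each hub of $Z$ that is missing from $S$ costs at least $\gamma/(mh(4C+2))$ in its selector, by Lemma~\ref{lem:selector}. Its absence raises the marginal values of the leaves of $S$ by at most $2|R|\ell_b/h\leq2m\zeta/h$ in total. By~\eqref{eq:params} this is no more than the cost. Therefore
\[f(S)\leq1+\frac1m+\sum_{\text{leaves }v\in S}g(v).\]
Equality is attained, for any feasible choice of leaves, by taking $Z$ and the best solutions of the selectors. In particular $\OPT\leq1+1/m+rD\leq1+2/m$, since $rD=5m^m\zeta$.

Consider a row $s\in R$. The leaf $(s,j)$ shares nothing with $Z$, so $g(s,j)=D-\ell_{b-1}$. We check that $g(s,i)\leq D-\ell_b$ for all $i\neq j$. If $i>bt$, this already holds for the degree. If $i\leq bt$, at least half of the sets $H\in\mathcal{H}$ separate $i$ from $j$, and for each of them the prescribed hub shares weight $2\ell_b/h$ with $(s,i)$.

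Every leaf of $L_\sigma$ missing from $K$ thus costs at least $\ell_b-\ell_{b-1}\geq(1-2/m)\ell_b$. Taking expectations,
\[\Big(1-\frac2m\Big)\frac{m\zeta}{b}\,\beta_\sigma\leq\E[\OPT-\opt(K)]\leq\eps\Big(1+\frac2m\Big).\]
The claim follows because $\zeta\geq\frac{m+2}{m-2}\,\eps$.
\end{proof}

\begin{claim}\label{claim:small}
Whatever the formulas, some scenario $\sigma=(R,j)$ has $\beta_\sigma>(b(j)+1)/m$.
\end{claim}

\begin{proof}
Otherwise, counting the leaves of $K$ block by block,
\[\E[|K|]\geq rt\sum_{b=1}^m\Big(1-\frac{b+1}{m}\Big)=\frac12\Big(1-\frac3m\Big)rmt\geq\frac12\Big(1-\frac9m\Big)\frac{(\mu-1)k}{\eps}.\]
As $m>5/\eta$, this contradicts the assumed bound on the size.
\end{proof}

By running the algorithm polynomially many times, we estimate every $\beta_\sigma$ within $1/(3m)$, with exponentially small probability of error. By Claim~\ref{claim:small}, some scenario has an estimate above $(b(j)+1/2)/m$. By Claim~\ref{claim:unique}, the formula of any such scenario is not the only satisfiable one. So from any $N$ formulas we can discard one without changing whether some formula is satisfiable.

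We conclude by pruning the self-reduction tree, as in Selman's argument for P-selective sets~\cite{Sel79}. To decide a formula, keep a list that initially contains it alone. For each variable in turn, replace every formula of the list by its two restrictions, then discard formulas until fewer than $N$ remain. At the end the list consists of constants. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\subsection{Bounded VC-Dimension}

An \emph{oracle communication protocol} involves a polynomial-time player, who holds the input, and an unbounded player, who does not. Its \emph{cost} is the number of bits sent by the first player to the second.

\begin{theorem}[Dell and van Melkebeek~\cite{DvM14}]\label{thm:dvm}
Let $T(\nu)\geq1$ be polynomially bounded. Suppose that a protocol of cost $O(T(\nu)\log T(\nu))$ decides whether at least one of at most $T(\nu)$ given formulas, each of size at most $\nu$, is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
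\end{theorem}

We will place $k^{\Omega(d/\eps)}$ formulas at the leaves of a tree of depth $\Omega(1/\eps)$. At each node, the following gadget penalizes solutions that spread over several children.

\begin{lemma}\label{lem:partitions}
Fix $d\geq4$ and $\eta>0$. For $k$ large enough, let $t=\lceil k^{d/10}\rceil$, $s=\lceil\log^2k\rceil$ and $N=sk$. There are $t$ partitions $\{P_{a,1},\dots,P_{a,k}\}$ of $[N]$, for $a\in[t]$, into parts of size $s$, such that:
\begin{enumerate}[(i)]
\item any two of the $tk$ parts share at most $d-2$ points;
\item any at most $k$ parts, of which at most $p_ak$ come from partition $a$ (with $0\leq p_a\leq1$), cover at most $(1-\prod_a(1-p_a)+\eta)N$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent uniformly random partitions. Two parts from different partitions share $d-1$ points with probability at most $\binom{s}{d-1}(s/N)^{d-1}\leq(s/k)^{d-1}$. There are $O(k^{2+d/5})$ pairs of parts and $2+d/5<d-1$, so (i) holds with probability $1-o(1)$.

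For (ii), fix the indices of the parts. Their union has expected size at most $(1-\prod_a(1-p_a))N$. Reveal their points, at most $N$ in all, one at a time. Two outcomes of a step can be coupled by a transposition within one partition, which changes the size of the union by at most $1$. By Azuma's inequality, the bound fails with probability at most $e^{-\eta^2N/2}$. There are only $(tk+1)^k=e^{O(k\log k)}$ choices of indices, while $N\geq k\log^2k$.
\end{proof}

\thmlowervc*

\begin{proof}
Let $\eps_0=\gamma/25$, $c=\gamma/600$, $L=\lfloor\gamma/(25\eps)\rfloor$ and $\eta=\gamma/(12L)$. Consider formulas of size at most $\nu$, take $k=p(\nu)$ (we may assume that $p$ is increasing and that $k$ is large), and take the partitions of Lemma~\ref{lem:partitions}. We combine $t^L$ formulas $\phi_\alpha$, indexed by $\alpha\in[t]^L$, adding unsatisfiable ones if there are fewer.

The points lie on $L+1$ levels. Level $l\leq L$ has one copy of $[N]$ for each word in $[t]^{l-1}$, and its points have weight $1/s$. Level $L+1$ is the disjoint union of the universes of the families $\G_\alpha=\G(\phi_\alpha,k)$, and its points have weight $1/6$.

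The elements are the pairs $(\alpha,x)$ with $x\in\G_\alpha$, and the matroid is uniform of rank $k$. Suppose that $x$ is in the $i$th triple of $\G_\alpha$; we call $i$ the \emph{slot} of $(\alpha,x)$. Then $(\alpha,x)$ covers $x$ on level $L+1$. On each level $l\leq L$, it covers $P_{\alpha_l,i}$ in the copy indexed by $\alpha_1\cdots\alpha_{l-1}$. So every element covers weight $1$ on every level. Replacing points by $6$ or $s$ twins makes the instance unweighted and does not change its VC-dimension.

\begin{claim}
The VC-dimension is at most $d$.
\end{claim}

\begin{proof}
Let $Z$ be a non-empty shattered set, and let $(\alpha,x)$, of slot $i$, cover all of $Z$. Let $z\in Z$ be a point on the deepest level $l$ that meets $Z$. The points of $Z$ on level $l$ lie in a single copy of $[N]$ or in a single universe. There, two different traces share at most $d-2$ points, so $Z$ has at most $d-1$ points on level $l$.

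Any element that covers $z$ has an index beginning with $\alpha_1\cdots\alpha_{l-1}$. It covers all the points of $Z$ on earlier levels if its slot is $i$, and none of them otherwise. As $Z$ is shattered, there is at most one such point.
\end{proof}

\begin{claim}
If some $\phi_\alpha$ is satisfiable, then $\OPT=(L+1)k$. Otherwise $\OPT\leq(L+1)k-\gamma k/12$.
\end{claim}

\begin{proof}
In the first case, the $k$ elements given by Lemma~\ref{lem:pcp}(ii) have different slots and are disjoint on every level.

In the second case, let $S$ be any set of $k$ elements. The \emph{loss} of a copy of $[N]$, or of a universe, is the number of elements of $S$ that meet it minus the weight they cover there. Losses are non-negative and add up to $(L+1)k-f(S)$.

Choose $\alpha$ letter by letter, always taking a most frequent next letter among the elements of $S$ that agree with the letters chosen so far. Let $q_lk$ be the number of elements of $S$ whose index begins with $\alpha_1\cdots\alpha_l$, so that $q_0=1$. In the copy indexed by $\alpha_1\cdots\alpha_{l-1}$, let $p_ak$ be the number of elements that use partition $a$. Then $\sum_ap_a=q_{l-1}$ and $\max_ap_a=q_l$.

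Let $e_j$ be the $j$th elementary symmetric polynomial in the $p_a$. Bonferroni's inequality gives $\prod_a(1-p_a)\geq1-e_1+e_2-e_3$, and $3e_3\leq e_1e_2\leq e_2$. Therefore
\[e_1-1+\prod_a(1-p_a)\geq\frac23e_2=\frac13\Big(q_{l-1}^2-\sum_ap_a^2\Big)\geq\frac13q_{l-1}(q_{l-1}-q_l)\geq\frac16(q_{l-1}^2-q_l^2).\]
By Lemma~\ref{lem:partitions}(ii), the loss of this copy is at least $\big((q_{l-1}^2-q_l^2)/6-\eta\big)k$. Summing over $l$, the first $L$ levels lose at least $\big((1-q_L)/6-L\eta\big)k$. By Lemma~\ref{lem:pcp}(iii), the universe of $\G_\alpha$ loses at least $(q_L-1+\gamma)k/6$. The total loss is at least $(\gamma/6-L\eta)k=\gamma k/12$.
\end{proof}

Since $\eps(L+1)<\gamma/12$, the value of a $1-\eps$ approximate solution tells the two cases apart. Given a kernel as in the statement, we obtain the following protocol. The first player sends $k$, and the second replies with partitions satisfying Lemma~\ref{lem:partitions}. The first player builds the instance, computes the kernel, and sends it. Each retained set takes $O(\log^3k)$ bits. The second player returns an optimal solution of the kernel, which the first player lifts, if needed, and evaluates.

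The cost is $O(k^{cd/\eps}\log^3k)$. As $L\geq\gamma/(50\eps)$, we have $cd/\eps<dL/10$, so the cost is $O(t^L)$. Theorem~\ref{thm:dvm}, with $T(\nu)=t^L$, gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proof}

\appendix

\section{From Expectation to High Probability}\label{sec:whp}

\corwhp*

\begin{proof}
Run Algorithm~\ref{algo:half} with $\rho=\lceil(\mu-1)/\eps\rceil$, and always keep, in addition, the $\lceil\sqrt k\rceil$ elements of largest degree of each $B_j$. By Theorem~\ref{thm:half},
\[\E[\opt(K)]\geq\frac{\OPT}{1+\eps}\geq\Big(1-\eps+\frac{\eps^2}{2}\Big)\OPT.\]
Taking $X=B_j$ in~\eqref{eq:supersep} gives $\deg(B_j)\leq\mu\,\OPT$. So every element whose presence in $K$ is still random has degree at most $\mu\,\OPT/\sqrt k$.

Let $S$ attain $\opt(K)$. The difference $\opt(K)-\opt(K-v)$ is zero for $v\notin S$, and lies between $0$ and $f(v\mid S-v)\leq\deg(v)$ for $v\in S$. Moreover, $\sum_{v\in S}f(v\mid S-v)\leq f(S)\leq\OPT$. The Efron--Stein inequality~\cite{BLM13}, summed over the elements $v$ whose presence is random, gives
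\[\mathrm{Var}[\opt(K)]\leq\E\Big[\sum_v\big(\opt(K)-\opt(K-v)\big)^2\Big]\leq\frac{\mu\,\OPT^2}{\sqrt k}.\]
By Chebyshev's inequality, the ratio is below $1-\eps$ with probability at most $4\mu/(\eps^4\sqrt k)$.

The size $|K|$ has mean at most $(\rho+1)k/2+\rho\lceil\sqrt k\rceil$ and variance at most $\rho k/4$. So there is a constant $k_0=k_0(\mu,\eps,\delta)$ such that, for $k\geq k_0$, with probability at least $1-\delta$ the ratio is at least $1-\eps$ and
\[|K|\leq\frac{\rho+2}{2}\,k\leq\Big(\frac{\mu-1}{2\eps}+2\Big)k.\]
If $K$ is larger than this, we return the empty set. For $k<k_0$, we return an optimal solution, found by enumeration in polynomial time.
\end{proof}

\end{document}
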